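\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\title{Contracting isometries of CAT(0) cube complexes:\\ a short proof of Genevois's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Genevois's characterization of the contracting isometries of an arbitrary CAT(0) cube complex by thin joins and by well-separated hyperplanes. It uses only halfspaces, medians and the Helly property. We also show that the remaining condition in his statement, which concerns grids, does not imply contraction in general. It does so in finite-dimensional complexes and in locally finite ones, and we give a corrected form which is valid in every complex.
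\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a CAT(0) cube complex, regarded as its set of vertices with the combinatorial metric $d$. A non-empty set $S \subset X$ is \emph{$B$-contracting} if each ball which misses $S$ has a nearest-point projection to $S$ of diameter at most $B$, and it is \emph{contracting} if this holds for some $B$. An isometry $g$ is \emph{contracting} if, for some vertex $x_0$,
\begin{itemize}
	\item the map $n \mapsto g^n x_0$ embeds $\mathbb{Z}$ quasi-isometrically in $X$;
	\item the orbit $\langle g \rangle x_0$ is a contracting set.
\end{itemize}
The first requirement is automatic when $g$ has a \emph{combinatorial axis}, that is, a bi-infinite combinatorial geodesic $\gamma$ which $g$ translates non-trivially. Genevois \cite[Theorem 1.3]{Gen} showed how to read the second one from the set $\cH(\gamma)$ of hyperplanes crossed by $\gamma$, and based his study of diagram groups on this criterion. We prove it in the following form; the vocabulary is recalled in Section \ref{section:prelim}.

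\begin{thm}\label{main}
For an isometry $g$ of a CAT(0) cube complex $X$ with combinatorial axis $\gamma$, consider the conditions:
\begin{itemize}
	\item[(i)] $g$ is contracting;
	\item[(ii)] for some $C \geq 1$, every join $(\cH,\cV)$ with $\cH \subset \cH(\gamma)$ is $C$-thin;
	\item[(iii)] for some $C \geq 1$, no $C$ hyperplanes of $\cH(\gamma)$ are pairwise transverse, and every grid $(\cH,\cV)$ with $\cH \subset \cH(\gamma)$ is $C$-thin;
	\item[(iv)] some pair of well-separated hyperplanes is skewered by $g$.
\end{itemize}
With no assumption on $X$, the conditions $(i)$, $(ii)$, $(iv)$ are equivalent and imply $(iii)$. If $X$ is finite-dimensional or locally finite, all four are equivalent.
\end{thm}

\begin{remark}
In \cite{Gen}, which we quote throughout in its arXiv version, all four conditions are asserted to be equivalent for every $X$. We do not prove $(iii) \Rightarrow (i)$ in that generality because it is false: see Example \ref{counterexample}. Proposition \ref{grids} supplies the clause which must be added to $(iii)$ to obtain a four-way equivalence in every complex.
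\end{remark}

\noindent
The original proof shows that a contracting axis is quasiconvex and replaces it by its convex hull. It then treats the hyperplanes crossing the hull through a hyperbolicity criterion for cube complexes, and the other hyperplanes through projections and flat rectangles obtained from disc diagrams. Condition $(iv)$ requires a further argument, which finds regularly spaced disjoint hyperplanes along a quasiconvex geodesic.

\medskip \noindent
None of these steps is needed here. We prove the cycle $(i) \Rightarrow (ii) \Rightarrow (iv) \Rightarrow (i)$ by estimating Gromov products, which in a cube complex count hyperplanes. The main new point is Lemma \ref{twomedians}, where taking two medians produces the one ball to which the contraction hypothesis is ever applied. The argument deals with orbits directly, so we do not need to know that contraction is preserved at finite Hausdorff distance either.

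\medskip \noindent
Several ideas come from earlier work. The use of separated hyperplanes as bottlenecks goes back to Behrstock and Charney \cite{BC} and to Caprace and Sageev \cite{CapS}. Charney and Sultan \cite[Theorem 4.2]{ChS} turned it into a characterization for uniformly locally finite complexes, and later relatives appear in \cite{MQZ,PSZ} and \cite[Section 6]{CM}. The estimates \eqref{eq:2} and \eqref{eq:3} below are forms of familiar properties of contracting sets (see for instance \cite{ACT}); our contribution is their quick derivation from medians. Lemma \ref{corners} is a dimension-free variant of Ramsey-type arguments such as Hagen's \cite{Hag}. The implication $(ii) \Rightarrow (iii)$, and the observation that under $(ii)$ the ends of a long nested family are well-separated, are taken from \cite{Gen}.

\medskip \noindent
Section \ref{section:prelim} collects the definitions, the standard facts and one counting lemma. Section \ref{section:proof} contains the cycle of implications, followed by the discussion of grids.

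\section{Preliminaries}\label{section:prelim}

We rely on the following basic properties of a CAT(0) cube complex $X$; see \cite{Sag}, \cite[Theorem 6.1]{Che} and \cite[Theorem 2.2]{Rol} respectively.
\begin{itemize}
	\item Each hyperplane partitions the vertices into two convex \emph{halfspaces}. A geodesic crosses a hyperplane at most once, so $d(x,y)$ counts the hyperplanes separating $x$ from $y$.
	\item Three vertices $x,y,z$ have a unique \emph{median} $m(x,y,z)$, a vertex lying between any two of them. Here \emph{between} means on some geodesic joining them.
	\item (Helly property) Finitely many pairwise intersecting halfspaces have a common vertex.
\end{itemize}

\paragraph{Gromov products.}
Write $\cW(P \mid Q)$ for the set of hyperplanes having all the vertices of $P$ on one side and all those of $Q$ on the other. By convexity, a median lies in every halfspace which contains two of its three arguments. Counting hyperplanes therefore gives
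$$d\big(m(x,y,z),m(x,y,z')\big) \leq d(z,z'),$$
and shows that the \emph{Gromov product} $(x|y)_o = \frac12 \big( d(o,x)+d(o,y)-d(x,y) \big)$ satisfies
$$(x|y)_o = \# \cW(o \mid x,y) = d\big(o,m(o,x,y)\big).$$
This quantity is at most $d(o,y)$, and it is $1$-Lipschitz in $o$.

\paragraph{Hyperplane configurations.}
Two distinct hyperplanes are \emph{transverse} if each halfspace of one meets each halfspace of the other, and \emph{disjoint} otherwise. A \emph{facing triple} consists of three hyperplanes which delimit pairwise disjoint halfspaces. Equivalently, they are pairwise disjoint and none separates the other two. (Disjointness is left implicit in \cite{Gen}.)

\begin{definition}
A \emph{join} is a pair $(\cH,\cV)$ of families of hyperplanes, each without facing triples, such that every member of $\cH$ is transverse to every member of $\cV$. It is a \emph{grid} if each family can be listed so that every hyperplane, except the first and the last, separates its two neighbors. It is \emph{$C$-thin} if $\min(\#\cH,\#\cV) \leq C$.
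\end{definition}

\begin{definition}
Two disjoint hyperplanes $J_1,J_2$ are \emph{$L$-well-separated} if every family of hyperplanes transverse to both and without facing triples has at most $L$ members. They are \emph{well-separated} if this holds for some $L$. An isometry $g$ \emph{skewers} $(J_1,J_2)$ if these hyperplanes delimit halfspaces $D_1,D_2$ with $g^nD_1 \subsetneq D_2 \subsetneq D_1$ for some $n \neq 0$.
\end{definition}

\begin{fact}\label{nested}
If three halfspaces are nested, a hyperplane transverse to the two outer hyperplanes is transverse to the middle one.
\end{fact}

\noindent
Indeed, each of its sides meets both the smallest halfspace and the complement of the largest.

\begin{fact}\label{fourpoints}
For any vertices $x,y,o,o'$, the families $\cW(x,o \mid y,o')$ and $\cW(o,o' \mid x,y)$ form a join. Moreover, $\cW(o \mid x,y) \subset \cW(o,o' \mid x,y) \cup \cW(o \mid o')$.
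\end{fact}

\noindent
Indeed, the four vertices witness transversality. Hyperplanes separating two given vertices contain no facing triple, since each of the three disjoint halfspaces would contain one of these two vertices. The inclusion follows by looking at the side on which $o'$ lies.

\paragraph{Joins along a geodesic.}
Let $\gamma$ be an oriented bi-infinite geodesic. Denote the halfspaces of $H \in \cH(\gamma)$ by $H^-$ and $H^+$, so that $\gamma$ goes from $H^-$ to $H^+$. For a finite family $\cH \subset \cH(\gamma)$, set $\cH^{\pm} = \bigcap_{H \in \cH} H^{\pm}$. Each of these two sets contains a subray of $\gamma$.

\begin{lemma}\label{corners}
Let $(\cH,\cV)$ be a join with $\cH \subset \cH(\gamma)$ finite, and let $o$ be a vertex. If $(x|y)_o \leq N$ for all $x \in \cH^-$ and $y \in \cH^+$, then $\#\cV \leq N(N+1)$.
\end{lemma}

\noindent
\textbf{Proof.} For each hyperplane of $\cV$ take the halfspace which misses $o$, and call this collection $\cD$. Suppose that $k$ members of $\cD$ pairwise intersect. By transversality each of them meets both sides of every $H \in \cH$. So, by the Helly property, their intersection contains some $x \in \cH^-$ and some $y \in \cH^+$. Hence $k \leq (x|y)_o \leq N$.

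\medskip \noindent
Now choose a maximal pairwise intersecting subfamily $D_1, \ldots, D_k$ of $\cD$. Every other member of $\cD$ is disjoint from some $D_i$. The members disjoint from a given $D_i$ pairwise intersect, because $\cV$ has no facing triple, so there are at most $N$ of them. Thus $\#\cV \leq k+kN \leq N(N+1)$. $\square$

\section{Contracting isometries from Gromov products}\label{section:proof}

\subsection{Thin joins}

\noindent
We begin with the implication $(i) \Rightarrow (ii)$, in which periodicity plays no role.

\begin{prop}\label{thinjoins}
Let $\gamma$ be a bi-infinite geodesic at finite Hausdorff distance from a contracting set $S$. Then the joins $(\cH,\cV)$ with $\cH \subset \cH(\gamma)$ are uniformly thin.
\end{prop}

\noindent
Contraction enters only through the next lemma.

\begin{lemma}\label{twomedians}
Let $S$ be $B$-contracting, let $x,y \in X$, and let $p,r \in S$, where $p$ is a nearest point of $S$ to $x$. If $d(y,p) > d(y,r)+B$, then $(x|y)_p \leq d(p,r)$.
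\end{lemma}

\noindent
\textbf{Proof.} Set $z=m(x,y,p)$ and $w=m(z,y,r)$. Since $z$ lies between $x$ and $p$, the vertex $p$ is also a nearest point of $S$ to $z$, and $d(z,S)=(x|y)_p$. Since $z=m(z,y,p)$, we have $d(z,w) \leq d(p,r)$.

\medskip \noindent
The vertex $w$ lies between $y$ and $r$. It also lies between $y$ and $z$, hence between $y$ and $p$. So, if $q$ is a nearest point of $S$ to $w$,
$$d(p,q) \geq d(w,p)-d(w,q) \geq d(w,p)-d(w,r) = d(y,p)-d(y,r) > B.$$
The projection of the closed ball of radius $d(p,r)$ about $z$ contains $p$ and $q$. This ball must therefore meet $S$, that is, $d(z,S) \leq d(p,r)$. $\square$

\medskip \noindent
\textbf{Proof of Proposition \ref{thinjoins}.} Choose integers $B,E \geq 0$ such that $S$ is $B$-contracting and at Hausdorff distance at most $E$ from $\gamma$, and set $A=B+3E+1$. For each vertex $x$, fix a nearest point $\bar{x} \in S$ and a vertex $\pi(x) \in \gamma$ within $E$ of $\bar{x}$.

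\medskip \noindent
Let $x,y$ be any vertices, and write $p=\pi(x)$ and $q=\pi(y)$. For every $r \in \gamma$,
\begin{equation}\label{eq:1}
d(y,p) \geq d(y,r)+A \quad \Longrightarrow \quad (x|y)_p \leq d(p,r)+A.
\end{equation}
Indeed, take $r' \in S$ within $E$ of $r$. Then $d(y,\bar{x})>d(y,r')+B$, so Lemma \ref{twomedians} gives $(x|y)_p \leq (x|y)_{\bar{x}}+E \leq d(\bar{x},r')+E \leq d(p,r)+3E$.

\medskip \noindent
We apply \eqref{eq:1} twice. First,
\begin{equation}\label{eq:2}
y \in \gamma \quad \Longrightarrow \quad (x|y)_p \leq 2A.
\end{equation}
This is clear if $d(p,y) \leq A$; otherwise take $r \in \gamma$ at distance $A$ from $p$ in the direction of $y$. Second,
\begin{equation}\label{eq:3}
d(p,q) \geq 5A \quad \Longrightarrow \quad (x|y)_p \leq 6A.
\end{equation}
Here take $r \in \gamma$ at distance $5A$ from $p$ in the direction of $q$. By \eqref{eq:2} we have $(y|p)_q \leq 2A$, so
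$$d(y,p) \geq d(y,q)+d(q,p)-4A = d(y,q)+d(q,r)+A \geq d(y,r)+A,$$
and \eqref{eq:1} applies.

\medskip \noindent
Now let $(\cH,\cV)$ be a join with $\cH \subset \cH(\gamma)$ and $\#\cH \geq 10A$. To bound $\#\cV$, we may assume that $\#\cH=10A$. Orient $\gamma$, and pick $o \in \gamma$ so that $\gamma$ crosses $5A$ hyperplanes of $\cH$ on each side of $o$. Let $x \in \cH^-$ and $y \in \cH^+$, with $p=\pi(x)$ and $q=\pi(y)$ as before.

\medskip \noindent
Fix $u \in \gamma \cap \cH^-$. The hyperplanes of $\cH$ which $\gamma$ crosses before $p$ belong to $\cW(p \mid x,u)$, so by \eqref{eq:2} there are at most $2A$ of them. Symmetrically, $\gamma$ crosses at most $2A$ hyperplanes of $\cH$ after $q$. Thus $p,o,q$ occur in this order along $\gamma$, and $d(p,q) \geq 6A$. By convexity, a halfspace which misses $o$ misses $p$ or $q$. Applying \eqref{eq:3} to $(x,y)$ and to $(y,x)$, we get
$$(x|y)_o \leq (x|y)_p+(x|y)_q \leq 12A.$$
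Lemma \ref{corners} now yields $\#\cV \leq 12A(12A+1)$. $\square$

\subsection{Well-separated hyperplanes}

\noindent
The implication $(iv) \Rightarrow (i)$ does not use the axis.

\begin{prop}\label{skewer}
If $g$ skewers a pair of well-separated hyperplanes, then every non-empty finite union $S$ of $\langle g \rangle$-orbits of vertices is contracting.
\end{prop}

\noindent
\textbf{Proof.} Let $hD_1 \subsetneq D_2 \subsetneq D_1$, where $h$ is a non-zero power of $g$ and $D_1,D_2$ are delimited by $L$-well-separated hyperplanes $J_1,J_2$. By Fact \ref{nested}, $J_1$ and $hJ_1$ are $L$-well-separated, and so are $h^kJ_1$ and $h^{k+1}J_1$ for all $k \in \mathbb{Z}$. The halfspaces $h^kD_1$ decrease strictly, and only finitely many hyperplanes separate a given vertex $x$ from a fixed vertex of $D_1 \setminus hD_1$. Therefore
$$\lambda(x)= \max \{ k \in \mathbb{Z} \mid x \in h^kD_1 \}$$
is well defined. It satisfies $\lambda(hx)=\lambda(x)+1$ and $|\lambda(x)-\lambda(y)| \leq d(x,y)$. Since $S$ is a finite union of $\langle h \rangle$-orbits, the map $\lambda : S \to \mathbb{Z}$ is onto with finite fibers, and $K=L+\max_{o \in S} d(o,h^2o)$ is finite. Note that $K \geq 2$.

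\begin{claim}\label{levels}
If $d(x,y) \leq d(x,S)$, then $|\lambda(x)-\lambda(y)| \leq 2K$.
\end{claim}

\noindent
We may assume that $|\lambda(x)-\lambda(y)| \geq 2$. Pick $o \in S$ with $\lambda(o)=\lambda(x)$, and let $o'=h^{\pm 2}o$, with the sign of $\lambda(y)-\lambda(x)$. Two consecutive hyperplanes $h^kJ_1$, $h^{k+1}J_1$ then belong to $\cW(x,o \mid y,o')$, so Fact \ref{fourpoints} gives $(x|y)_o \leq L+d(o,o') \leq K$. As $d(x,y) \leq d(x,o)$,
$$|\lambda(x)-\lambda(y)| = |\lambda(o)-\lambda(y)| \leq d(o,y) \leq 2(x|y)_o \leq 2K,$$
which proves the claim.

\medskip \noindent
Consider a ball centered at $x$ and disjoint from $S$, a vertex $y$ in this ball, and a nearest point $q \in S$ to $y$. The claim applies to both $(x,y)$ and $(y,q)$, so $|\lambda(x)-\lambda(q)| \leq 4K$. Hence the projection of the ball lies in a translate of the fixed finite set $\{ s \in S : |\lambda(s)| \leq 4K \}$. $\square$

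\subsection{Contracting isometries}

\noindent
From now on $g$ is an isometry with a combinatorial axis $\gamma$, oriented in the direction of translation. One observation remains before we close the cycle.

\begin{lemma}\label{power}
Suppose that $\cH(\gamma)$ contains no infinite family of pairwise transverse hyperplanes, and let $J \in \cH(\gamma)$. Then $hJ^+ \subsetneq J^+$ for some positive power $h$ of $g$.
\end{lemma}

\noindent
\textbf{Proof.} The hyperplanes $g^kJ$ are dual to distinct edges of $\gamma$, hence distinct, and two of them are not transverse. So $J$ and $hJ$ are disjoint for some positive power $h$ of $g$. The axis meets $J^- \cap hJ^-$, $J^+ \cap hJ^-$ and $J^+ \cap hJ^+$, so the empty intersection is $J^- \cap hJ^+$. $\square$

\medskip \noindent
\textbf{Proof of Theorem \ref{main}, first assertion.} Every $\langle g \rangle$-orbit is at finite Hausdorff distance from $\gamma$, so Proposition \ref{thinjoins} gives $(i) \Rightarrow (ii)$. Proposition \ref{skewer} gives $(iv) \Rightarrow (i)$.

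\medskip \noindent
Assume $(ii)$, with an integer constant $C$. Grids are joins, and $2C+2$ pairwise transverse hyperplanes of $\cH(\gamma)$ would split into a join which is not $C$-thin. So $(iii)$ holds with the constant $2C+2$. Take $J$ and $h$ as in Lemma \ref{power}. Since $h^{C+1}J^+ \subsetneq h^CJ^+ \subsetneq J^+$, the pair $(J,h^CJ)$ is skewered by $g$. By Fact \ref{nested}, a family $\cV$ without facing triples whose members are transverse to $J$ and $h^CJ$ forms a join with the $C+1$ hyperplanes $J,hJ,\ldots,h^CJ$. Hence $\#\cV \leq C$, which proves $(iv)$. $\square$

\begin{remark}
Propositions \ref{thinjoins} and \ref{skewer} both apply when $S$ is any orbit, or $\gamma$ itself. So it does not matter which of these sets is used to define contraction of $g$.
\end{remark}

\subsection{Grids of hyperplanes}

\noindent
The proof of $(iii) \Rightarrow (ii)$ in \cite{Gen} extracts many pairwise disjoint hyperplanes from both families of a large join $(\cH,\cV)$. However, $(iii)$ bounds pairwise transverse families only inside $\cH(\gamma)$, and $\cV$ need not lie there. The implication can indeed fail.

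\begin{ex}\label{counterexample}
Let $Q$ be the union of the cubes $[0,1]^n$, $n \geq 1$, glued at their origin $0$. Let $X=\mathbb{R} \times Q$ and $g(t,v)=(t+1,v)$, with axis $\gamma=\mathbb{R} \times \{0\}$. The hyperplanes of $\cH(\gamma)$ are pairwise disjoint. All the remaining hyperplanes are dual to edges at $(0,0)$, so among them none separates two others. Thus $(iii)$ holds with $C=2$.

On the other hand, consider any orbit $S=\mathbb{Z} \times \{v_0\}$ and any $n \geq 1$. Choose a vertex $v \in Q$ with $d(v,v_0)>n$. The ball of radius $n$ about $(0,v)$ misses $S$, and its projection contains $(-n,v_0)$ and $(n,v_0)$. So $g$ is not contracting.
\end{ex}

\noindent
In Genevois's later survey \cite[Section 4]{GenSurvey}, the analogous grid criterion for convex subcomplexes is stated in finite dimension. For isometries, a weaker assumption is enough.

\begin{prop}\label{grids}
Condition $(iii)$ implies $(iv)$ under either of the following assumptions:
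\begin{itemize}
	\item[(a)] for each ball of $X$, the cubes meeting it have bounded dimension;
	\item[(b)] the joins $(\cH,\cV)$ in which $\cH \subset \cH(\gamma)$ and the members of $\cV$ are pairwise transverse are uniformly thin.
\end{itemize}
\end{prop}

\noindent
Finite-dimensional complexes and locally finite complexes satisfy $(a)$, so this proposition completes the proof of Theorem \ref{main}. Since $(b)$ is a special case of $(ii)$, it also shows that \emph{in every CAT(0) cube complex, the conjunction of $(iii)$ and $(b)$ is equivalent to $(i)$, $(ii)$ and $(iv)$}.

\medskip \noindent
For $(a)$ we use the standard description of the $\ell_\infty$-metric \cite[Corollary 2.5]{BV}: if at most $R$ pairwise disjoint hyperplanes separate two vertices, then one can be reached from the other in at most $R$ steps, each joining two vertices of a common cube.

\medskip \noindent
\textbf{Proof of Proposition \ref{grids}.} Let $C$ be an integer constant for $(iii)$, and also for $(b)$ if $(b)$ is assumed. Take $J$ and $h$ as in Lemma \ref{power}, so that $g$ skewers $(J,h^CJ)$. Set $\cH=\{J,hJ,\ldots,h^CJ\}$, and fix $o \in \cH^-$ and $o' \in \cH^+$. By Fact \ref{nested} and Lemma \ref{corners}, the hyperplanes $J$ and $h^CJ$ are well-separated provided that $(x|y)_o$ is bounded independently of $x \in \cH^-$ and $y \in \cH^+$.

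\medskip \noindent
Given such $x$ and $y$, let $\cU=\cW(o,o' \mid x,y)$. By Fact \ref{fourpoints}, $(\cH,\cU)$ is a join, and $\cU$ contains all but at most $d(o,o')$ members of $\cW(o \mid x,y)$. Pairwise disjoint members of $\cU$ delimit nested halfspaces, because they all separate $o$ from $x$. They therefore form a grid with $\cH$, so there are at most $C$ of them.

\medskip \noindent
Under $(b)$, the family $\cU$ also contains at most $C$ pairwise transverse hyperplanes. Ramsey's theorem then bounds $\#\cU$ in terms of $C$, and hence bounds $(x|y)_o$.

\medskip \noindent
Under $(a)$, set $z=m(o,x,y)$. As $\cW(o \mid z)=\cW(o \mid x,y)$, the vertex $z$ is reached from $o$ in at most $C+d(o,o')$ steps across cubes. By $(a)$, the vertices reached in one such step from a bounded set form a bounded set. By induction on the number of steps, $(x|y)_o=d(o,z)$ is bounded. $\square$

\end{document}
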